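\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Singular values in a random subspace: range and rate]{Sharp range and rate of convergence for the singular values in a random subspace of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a random subspace of $\C^k\otimes\C^n$, $k\leq n$, of relative dimension $t$. Belinschi, Collins and Nechita proved that, for fixed $k$, the set of singular values of the unit vectors of $V$ converges to a convex body $K_{k,t}$. We enclose this set between two dilates of $K_{k,t}$ and let $k$ grow with $n$. The Hausdorff distance between the two sets tends to zero if and only if $k=o(n)$. For fixed $k\geq3$ its expectation has exact order $(\log n/n)^{2/3}$. For all $3\leq k\leq n$ we determine it up to a factor $(\log k)^{2/3}$.

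The proof combines a change of measure for Wishart matrices, two fixed point arguments and a second moment estimate.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BCN}, Belinschi, Collins and Nechita studied the set $K_{n,k,t}$ of the $k$-tuples of singular values of unit vectors in a random subspace $V\subset\C^k\otimes\C^n$ of dimension about $tnk$. Their main theorem concerns fixed $k$ and $n\to\infty$. Almost surely, $K_{n,k,t}$ eventually lies in any neighbourhood of a deterministic convex body $K_{k,t}$, and eventually contains any compact subset of its interior. This law of large numbers underlies the counterexamples of \cite{BCN2} to the additivity of the minimum output entropy. It gives no rate, and it does not allow $k$ to grow.

The purpose of this paper is to find the range of $k$ in which it holds, and its speed. Let $d_{n,k,t}$ be the Hausdorff distance between $K_{n,k,t}$ and $K_{k,t}$ for the $\ell^1$ norm. Here is a summary; the complete statements are Theorems \ref{thm:main} and \ref{thm:opt}.

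\begin{theorem}\label{thm:short}
Let $2\leq k\leq n$, and let $t=\dim V/(nk)$ stay in a compact subset of $(0,1)$.
\begin{enumerate}
\item If $k/n\to0$, then $d_{n,k,t}\to0$ almost surely. Otherwise $d_{n,k,t}$ does not tend to $0$, even in probability.
\item Let $k\geq3$, let $t$ stay away from $[1-1/k,1]$, and let $n$ be large. Then $\E\, d_{n,k,t}$ has order
\[
\sqrt{k/n}\quad\text{if } n\leq k^2,\qquad\qquad k^{5/6}\Big(\frac{\log(en/k^2)}{n}\Big)^{2/3}\quad\text{if } n\geq k^2,
\]
up to a factor $(\log k)^{2/3}$ in the upper bound. This factor is not needed when $n\geq k^{2+a}$ for a fixed $a>0$. In particular, for fixed $k$ the order is $(\log n/n)^{2/3}$.
\item If $k\geq2$ is fixed, $t$ stays away from $[1-1/k,1]$, and the subspaces are independent, then almost surely $0<\limsup_n (n/\log n)^{2/3}d_{n,k,t}<\infty$.
\end{enumerate}
\end{theorem}

The restriction on $t$ in (2) and (3) is natural, since $K_{k,t}$ is the whole simplex when $t\geq1-1/k$.

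To our knowledge, the best previous quantitative form of the theorem of \cite{BCN} is due to Collins and Parraud \cite{CP}. They prove the first inclusion only, with error $\e$ in the Hilbert--Schmidt norm, for $n\geq Ck^3\e^{-4}\log^2(kn)$. For fixed $k$ this is the rate $n^{-1/4}\sqrt{\log n}$. Their constants are explicit, while ours are not. Collins and Metcalfe \cite{CM} bound the probability of outliers for a single random compression by steepest descent. Extensions to other models, with $k$ fixed, appear in \cite{CFN,LLNW,LW}. For growing $k$, Dvoretzky's theorem controls Schatten norms on $V$ up to constant factors \cite{ASW}. An extremum over a family of edge eigenvalues also occurs in the work of Bao and Cipolloni \cite{BC}, who find the second order term of the numerical radius of a non-Hermitian random matrix.

Both inclusions rest on an estimate for the edge of the spectrum of a random compression of $A\otimes I_n$, uniform in $A$ and $k$ (Theorem \ref{thm:edge}). It comes from an exact identity for a Wishart matrix with one planted column. This identity is an analogue of that of Rains \cite{Rains} in last passage percolation, which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} used to prove tail bounds. See \cite{DW} for the link between the two models.

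The second inclusion is harder, because each prescribed $k$-tuple must be attained exactly. For $n$ somewhat larger than $k^2$ we use an index criterion of Agrachev for systems of quadratic equations \cite[Chapter 20]{AS}. For smaller $n$ the criterion only prescribes the norms of the rows. We then correct the resulting matrix with Kashin representations, in the sense of \cite{LV}. Optimality is proved by the second moment method for spiked models, as in \cite{PWBM}, just above the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}.

Two points remain open. We do not remove the factor $(\log k)^{2/3}$ in the window $k\ll n\leq k^{2+o(1)}$. For $k=2$ we obtain the optimal almost sure rate, but not the matching lower bound on the expectation.

Section \ref{sec:setup} describes the model and the limiting set. Section \ref{sec:edge} contains the random matrix estimate. The two inclusions are proved in Section \ref{sec:main}, and their optimality in Section \ref{sec:opt}.

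\section{Setup and notations}\label{sec:setup}

\subsection{Random subspaces and their singular values}

Let $2\leq k\leq n$ and $D=nk$. We identify $\C^k\otimes\C^n$ with $\M_{k\times n}(\C)$ and write $\|\cdot\|_p$ for the Schatten norms. The subspace $V$ is uniformly distributed of dimension $N$, and $t=N/D$. Following \cite{BCN}, the \emph{singular values} of a unit vector $x$ are the eigenvalues of the density matrix $xx^*$. The set $K_{n,k,t}$ consists of the points of the probability simplex $\Delta_k$ that arise in this way, in any order, from unit vectors of $V$.

We put $\tr=k^{-1}\Tr$ on $\M_k(\C)$. For self-adjoint $A\in\M_k(\C)$, let $A_V$ be the compression of $A\otimes I_n$ to $V$, so that $\langle x,A_Vx\rangle=\Tr(Axx^*)$. Eigenvalues are written $\mu_1(\cdot)\leq\mu_2(\cdot)\leq\cdots$.

We fix $t_0\in(0,1/2)$ and assume $t\in[t_0,1-t_0]$. The positive constants $c,C$ depend only on $t_0$ and may change from line to line. For auxiliary subspaces we use $t_0/2$ in place of $t_0$. \emph{With high probability} means with probability at least $1-Cn^{-2}$. All rates are expressed through
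\[
\phi(u)=k^{-1/2}\min\{(u/n)^{1/2},(u/n)^{2/3}\}.
\]

\subsection{The limiting set}

We define
\[
K_{k,t}=\Big\{\lambda\in\Delta_k:\ \sum_i\sqrt{\lambda_i}\geq\sqrt{k(1-t)}\Big\}.
\]
This description of the body of \cite{BCN} is known; see \cite{LW}, where it is attributed to \cite{BCN2}. Our proofs use only this formula. Let $\hat K_{k,t}$ be the set of density matrices with spectrum in $K_{k,t}$. It is convex because $\rho\mapsto\Tr\sqrt\rho$ is concave.

For $s>0$, let $s\bullet K$ be the dilate of $K$ with ratio $s$ about $(1/k,\dots,1/k)$, or about $I/k$ for sets of matrices. For $s\leq0$ we put $s\bullet K=\emptyset$. The definition and concavity give
\begin{equation}\label{eq:dil}
t\bullet\Delta_k\subset K_{k,t},\qquad (1-C(t-t'))\bullet K_{k,t}\subset K_{k,t'}\quad(0<t'\leq t).
\end{equation}

Let $\mathcal P$ be the set of singular matrices $A\geq0$ in $\M_k(\C)$ with $\tr A=1$. Up to a positive factor and the addition of a scalar, every non-scalar self-adjoint matrix lies in $\mathcal P$. Put
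\[
h(A)=\min\{\Tr(A\rho):\rho\in\hat K_{k,t}\}.
\]
By \eqref{eq:dil}, $0\leq h\leq1-t$ on $\mathcal P$. We call $Y\in\M_k(\C)$ \emph{critical} if $Y>0$ and $\tr Y=\tr Y^2=1-t$. We will use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\Tr(Y^{-1}\rho)\geq(\Tr\sqrt\rho)^2/\Tr Y.
\end{equation}

\begin{lemma}\label{lem:crit}
Let $t<1-1/k$ and let $A\in\mathcal P$ have a one-dimensional kernel. Then $A=h(A)I+\alpha(Y^{-1}-I)$ with $Y$ critical and $0<\alpha\leq1/t$.
\end{lemma}

\begin{proof}
For $w>0$ let $Y=\alpha(A+w)^{-1}$, with $\alpha$ such that $\tr Y=1-t$. As $w$ goes from $0$ to $\infty$, $\tr Y^2$ goes from $k(1-t)^2>1-t$ to $(1-t)^2$. So $Y$ is critical for some $w$. By \eqref{eq:CS}, $\Tr(Y^{-1}\rho)\geq1$ on $\hat K_{k,t}$, with equality at $Y^2/\Tr Y^2\in\hat K_{k,t}$. Thus $h(A)=\alpha-w$. Finally, $1\geq1-h(A)=\alpha(\tr Y^{-1}-1)\geq\alpha t$.
\end{proof}

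\subsection{Standard estimates}

Gaussian vectors are complex and centered, and \emph{standard} means that the covariance is the identity. We use L\'evy's concentration inequality and the following two facts; see \cite{ABMB,Ver}.

\begin{itemize}
\item[(G1)] If $X$ is a standard Gaussian $p\times p'$ matrix with $p'\leq(1-t_0/2)p$, then $cp\leq X^*X\leq Cp$ with probability at least $1-Ce^{-cp}$.
\item[(G2)] If $X$ has $p'$ independent Gaussian columns of covariance $\Gamma$, then with probability at least $1-2e^{-u}$,
\[
\|X^*X-(\Tr\Gamma)I\|_\infty\leq C\|\Gamma\|_2\sqrt{p'+u}+C\|\Gamma\|_\infty(p'+u).
\]
\end{itemize}

Let $\mathcal A$ denote either the self-adjoint or the real diagonal $k\times k$ matrices. Its dimension $d$ is $k^2$ or $k$.

\begin{lemma}\label{lem:net}
For $0<\eta\leq1$, every subset of $\{A\in\mathcal A:\tr|A|\leq1\}$ has an $\eta$-net for $\|\cdot\|_\infty$ with at most $(C/\eta)^d$ points, where $C$ is absolute.
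\end{lemma}

\begin{proof}
Let $B_p$ be the Schatten unit balls of $\mathcal A$. Since $B_\infty\subset kB_1$, the volume argument reduces the claim to $\vol(kB_1)\leq C^d\vol(B_\infty)$. In the diagonal case the ratio is $k^k/k!$. In the other case, a GUE matrix with density at most $1$ has norm at most $C\sqrt k$ with probability at least $1/2$. Hence $\vol(B_\infty)\geq(C\sqrt k)^{-d}$. Santal\'o's inequality $\vol(B_1)\vol(B_\infty)\leq(C/k)^{2d}$ concludes.
\end{proof}

We fix an absolute constant $C_1\geq4$ such that, for $u=C_1d\log(en/k)$ and $\eta\geq k/n$, these nets have at most $e^{u/2}$ points. Note that $e^{-u/2}\leq n^{-2}$, since $k\log(en/k)\geq\log n$.

\section{The edge of the spectrum of a random compression}\label{sec:edge}

This section proves the following estimate.

\begin{theorem}\label{thm:edge}
Let $t<1-1/k$, $A\in\mathcal P$ and $1\leq u\leq cD$. With probability at least $1-Ce^{-u}$,
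\[
\mu_1(A_V)\geq h(A)-C\phi(u).
\]
If moreover $\dist(D-N,n\Z)\geq C_0u$, where $C_0\geq2$ is an absolute constant, then with the same probability
\[
\mu_{\lceil u\rceil}(A_V)\leq h(A)+C\phi(u).
\]
\end{theorem}

\subsection{A spherical integral}

Let $H$ be self-adjoint of size $N+1$, with eigenvalues $\nu_0\leq\dots\leq\nu_N$. For $p>0$ set
\[
w_H(p)=p^N\int e^{-p\langle a,Ha\rangle}\,da,\qquad g=\log w_H,
\]
where $da$ is the uniform probability on the unit sphere. Let $E_i$ be independent exponential variables of mean one. For $z>-\nu_0$, polar coordinates for a Gaussian vector of covariance $(H+z)^{-1}$ show that
\begin{equation}\label{eq:dens}
f_z(p)=\frac{\det(H+z)}{N!}\,e^{-pz}w_H(p)\quad\text{is the density of}\quad\sum_{i=0}^N\frac{E_i}{\nu_i+z}.
\end{equation}

\begin{lemma}\label{lem:mode}
The function $g$ is concave and $g'>-\nu_0$. For $z=g'(p)$,
\[
\sum_{i\geq1}\frac1{\nu_i+z}\leq p\leq\sum_{i\geq0}\frac1{\nu_i+z}.
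\]
\end{lemma}

\begin{proof}
A convolution of log-concave densities is log-concave, so \eqref{eq:dens} gives concavity. The function $w_H(p)e^{p\nu_0}/N!$ is the integral of $\exp(-\sum_{i\geq1}(\nu_i-\nu_0)x_i)$ over $\{x\in[0,\infty)^N:\sum x_i\leq p\}$. Its derivative is positive, so $g'>-\nu_0$.

For $z=g'(p)$, the density $f=f_z$ is maximal at $p$. Let $f_i$ be its convolution with the exponential density of mean $\theta_i=1/(\nu_i+z)$. Taking Laplace transforms gives $xf(x)=\sum_i\theta_if_i(x)$ and $\theta_if_i'=f-f_i$. Put $r_i=f_i(p)/f(p)\leq1$. The first identity and its derivative at $p$ give $p=\sum\theta_ir_i$ and $\sum(1-r_i)=1$. Hence $0\leq\sum\theta_i-p\leq\theta_0$.
\end{proof}

\subsection{A planted column}

Fix a critical matrix $Y$ and put
\[
B=(Y^{-1}-I)\otimes I_n,\qquad y=\|Y\|_\infty,\qquad R=D\tr\big(Y(I-Y)^2\big).
\]
We have $1\leq y\leq\sqrt k$ and $D\tr(I-Y)^2=N$, so that $0<R\leq yN$. For $0<q<1+1/y$ we have $I+qB>0$, and we define
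\[
\gamma(q)=N\log q-\log\det(I+qB).
\]
Using $\tr Y=\tr Y^2=1-t$, one computes
\[
\gamma'(1-\delta)=\frac{D}{1-\delta}\Big(\tr\frac{Y}{I+\delta(Y-I)}-(1-t)\Big)=\frac{D\delta^2}{1-\delta}\tr\frac{Y(I-Y)^2}{I+\delta(Y-I)}.
\]
Therefore $\gamma$ is increasing, and
\begin{align}
\gamma'(1-\delta)&\leq4D\min(\delta,\sqrt k\,\delta^2)&&(0\leq\delta\leq1/2),\label{eq:g1}\\
\gamma'(1-\delta)&=R\delta^2(1+O(|\delta|y))&&(|\delta|y\leq1/2).\label{eq:g2}
\end{align}

Let $X$ be a standard Gaussian $D\times N$ matrix. Let $X^+=(x,X)$, where under $\P_q$ the column $x$ is an independent Gaussian vector of covariance $(I+qB)^{-1}$. We write $\P=\P_0$. Put
\[
M=X^*BX,\qquad H=(X^+)^*BX^+,\qquad S(z)=\Tr(M+z)^{-1}.
\]
The law of $M$ does not depend on $q$, and the eigenvalues interlace: $\nu_{i-1}\leq\mu_i(M)\leq\nu_i$.

The density of $\P_q$ with respect to $\P$ is $\ell(x)=\det(I+qB)e^{-q\langle x,Bx\rangle}$. Averaging over right rotations of $X^+$ shows that, on functions of the eigenvalues of $H$, the density is
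\begin{equation}\label{eq:L}
L=\int\ell(X^+a)\,da=w_H(q)e^{-\gamma(q)}.
\end{equation}
Since $\E\,w_H(p)=e^{\gamma(p)}$, we obtain the identity
\[
\E_q\,e^{g(p)-g(q)}=e^{\gamma(p)-\gamma(q)}.
\]
By Markov's inequality and the concavity of $g$, each of the following bounds has $\P_q$-probability at least $1-e^{-u}$:
\begin{equation}\label{eq:slope}
g'(p)\leq\frac{\gamma(p)-\gamma(q)+u}{p-q}\quad(p>q),\qquad
g'(p)\geq\frac{\gamma(q)-\gamma(p)-u}{q-p}\quad(p<q).
\end{equation}

\begin{lemma}\label{lem:S}
Let $\beta>0$ be smaller than an absolute constant. Let $0<\delta\leq\beta/y$ and $s=R\delta^2$, and assume $\Lambda:=R\delta^3\geq\beta^{-2}$. With probability at least $1-3e^{-\beta^2\Lambda}$,
\[
\mu_1(M)\geq-s/2\qquad\text{and}\qquad S(s)=1-\delta+O(\beta\delta),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $q=1-\xi\delta$ with $|\xi|\leq2$, and $u=\beta^2\Lambda$. By \eqref{eq:g2} and \eqref{eq:slope}, there is an absolute $b\geq1$ such that each of
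\begin{equation}\label{eq:local}
g'(q+\beta\delta)\leq(\xi^2+b\beta)s,\qquad g'(q-\beta\delta)\geq(\xi^2-b\beta)s
\end{equation}
has $\P_q$-probability at least $1-e^{-u}$. The conclusion involves only $M$, so we may use different values of $q$ for its different parts.

Take $\xi=1-2b\beta$. Then $z=g'(q+\beta\delta)\leq(1-\beta)s$. Interlacing and Lemma \ref{lem:mode} give
\[
S(s)\leq\frac1{\nu_0+s}+\sum_{i\geq1}\frac1{\nu_i+z}\leq\frac1{\beta s}+q+\beta\delta=1-\delta+O(\beta\delta).
\]
Now take $\xi=1+b\beta$. Then $z=g'(q-\beta\delta)\geq s$. Moreover, \eqref{eq:slope} with $p=1$ gives $-\nu_0<g'(1)\leq(1/3+O(\beta))s\leq s/2$. Hence $\mu_1(M)\geq-s/2$, and
\[
S(s)\geq\sum_{i\geq1}\frac1{\nu_i+z}\geq q-\beta\delta-\frac2s=1-\delta+O(\beta\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

By approximation, we may assume that Lemma \ref{lem:crit} applies to $A$. Realize $V$ as the range of $X$. By (G1) and the min-max theorem, each eigenvalue of $(Y^{-1}-I)_V$ equals the corresponding eigenvalue of $M$ times a factor in $[c/D,C/D]$. It remains to prove that $\mu_1(M)\geq-CD\phi(u)$ and $\mu_{\lceil u\rceil}(M)\leq CD\phi(u)$.

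For the first bound let $\delta=u/(D\phi(u))$. Then $\delta\leq1/2$ and $\min(\delta,\sqrt k\,\delta^2)=\phi(u)$. By \eqref{eq:g1} and \eqref{eq:slope} with $q=1-\delta$ and $p=1$, with probability at least $1-e^{-u}$,
\[
-\mu_1(M)\leq-\nu_0<g'(1)\leq5D\phi(u).
\]

For the second bound we first check that
\begin{equation}\label{eq:R}
R\geq y^3\dist(D-N,n\Z)/64.
\end{equation}
If $y\geq2$, then $R\geq ny(y-1)^2\geq ny^3/4$. If $y\leq2$, write $D-N=n\Tr(2Y-Y^2)$. Every $x>0$ satisfies $\dist(2x-x^2,\{0,1\})\leq8x(1-x)^2$. So $\dist(D-N,n\Z)\leq8R$, which proves \eqref{eq:R}.

Fix a small absolute $\beta$ and define $\delta$ by $\Lambda=R\delta^3=u/\beta^2$. If $C_0$ is large, \eqref{eq:R} gives $10\delta y\leq\beta$. So Lemma \ref{lem:S} applies to $\delta$, $2\delta$ and $10\delta$. With $s=R\delta^2$, consider
\[
T(\mu)=\frac1{(\mu+s)(\mu+4s)}-\frac2{(\mu+4s)(\mu+100s)}.
\]
With probability at least $1-9e^{-u}$ we have $\mu_1(M)\geq-s/2$ and
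\[
\Tr T(M)=\frac{S(s)-S(4s)}{3s}-\frac{S(4s)-S(100s)}{48s}=\Big(\frac16+O(\beta)\Big)\frac\delta s\geq\frac{\delta}{10s}.
\]
Now $T\leq s^{-2}$ on $[-s/2,\infty)$ and $T\leq0$ on $[98s,\infty)$. So $M$ has at least $\delta s/10=\Lambda/10\geq u$ eigenvalues below $98s$. Finally $s\leq CR^{1/3}u^{2/3}\leq CD\phi(u)$, because $R\leq D\sqrt k$ and $u\leq n$. \qed

\section{Asymptotic behaviour of $K_{n,k,t}$}\label{sec:main}

\subsection{Statement of the results}

Put
\[
\e_+=\phi\big(k^2\log(en/k)\big),\qquad\e_-=\phi\big(k^2\log(e+n/k^2)\big).
\]

\begin{theorem}\label{thm:main}
For all $2\leq k\leq n$ and $t\in[t_0,1-t_0]$, with probability at least $1-Cn^{-2}$,
\[
(1-C\e_+)\bullet K_{k,t}\ \subset\ K_{n,k,t}\ \subset\ (1+C\e_+)\bullet K_{k,t}.
\]
In particular, $d_{n,k,t}\leq2C\e_+$ on this event.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $t\in[t_0,1-1/k-t_0]$ and $n\geq C$. If $k\geq3$, then with probability at least $c$, some point of $K_{n,k,t}$ is at $\ell^1$ distance at least $c\e_-$ from $K_{k,t}$. If $k=2$, this holds with probability at least $n^{-9/10}$.
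\end{theorem}

These two results imply Theorem \ref{thm:short}. For (1), note that $\e_+\leq\sqrt{(k/n)\log(en/k)}$, while $\e_-$ is bounded below when $k/n$ is. For (2), $\e_-$ has the stated order and $\e_+\leq C(\log k)^{2/3}\e_-$. The ratio $\e_+/\e_-$ is bounded when $n\geq k^{2+a}$. The almost sure statements follow from the Borel--Cantelli lemmas.

By \eqref{eq:dil}, Theorem \ref{thm:main} is trivial unless $\e_+$ is small, which we now assume. We will use the inequalities $k/n\leq\e_+$ and $u/D\leq\max(\phi(u),\phi(u)^2)$.

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
With high probability, $K_{n,k,t}\subset(1+C\e_+)\bullet K_{k,t}$.
\end{proposition}

\begin{proof}
We may assume $t<1-1/k$. Apply Theorem \ref{thm:edge} with $u=C_1k^2\log(en/k)$ to each point of a $(k/n)$-net of $\mathcal P$. Both $h(A)$ and $\mu_1(A_V)$ are $1$-Lipschitz in $A$. So, with high probability, $\Tr(Axx^*)\geq h(A)-C\e_+$ for all $A\in\mathcal P$ and all unit vectors $x\in V$. Let $s=C\e_+/t$ and $\sigma=(1-s)xx^*+sI/k$. Since $1-h\geq t$, we get $\Tr(A\sigma)\geq h(A)$ for all $A\in\mathcal P$. Hence $\sigma\in\hat K_{k,t}$.
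\end{proof}

\subsection{Lower bound}

The next lemma is a Hermitian form of Agrachev's criterion \cite[Chapter 20]{AS}. We include a proof.

\begin{lemma}\label{lem:index}
Let $\mathcal L$ be a real vector space of dimension $r\geq1$, and let $B\mapsto B_V$ be a linear map from $\mathcal L$ to the self-adjoint operators on $V$. Suppose that $B_V$ has at least $r$ negative eigenvalues whenever $B\neq0$. Then some $x\in V\setminus\{0\}$ satisfies $\langle x,B_Vx\rangle=0$ for all $B\in\mathcal L$.
\end{lemma}

\begin{proof}
Give $\mathcal L$ a scalar product. On its unit sphere, the negative part $B_V^-$ is Lipschitz in $B$, and its $r$-th largest singular value is bounded below. For a standard Gaussian $v\in V$ we thus have $\P(\|B_V^-v\|\leq\eta)=O(\eta^{2r})$. The sphere has $\eta$-nets of size $O(\eta^{1-r})$. So, almost surely, $x(B)=B_V^-v$ vanishes nowhere on the sphere, and then $\langle x(B),B_Vx(B)\rangle<0$.

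Since $r-1<2\dim V-1$, the map $x(\cdot)$ extends continuously to a map from the unit ball to $V\setminus\{0\}$. Let $\Phi(B)\in\mathcal L$ represent the linear form $B'\mapsto\langle x(B),B'_Vx(B)\rangle$. The vector field $\Phi$ points inwards on the sphere, so it has a zero by Brouwer's theorem.
\end{proof}

\begin{proposition}\label{prop:index}
Let $\mathcal A$ and $d$ be as in Lemma \ref{lem:net}, and let $u=C_1d\log(en/k)$ and $\eta=\phi(u)+k/n$. There is a constant $C_2$ such that, if $n\geq C_2u$, the following holds with high probability. Every $\rho\in\mathcal A\cap\big((1-C\eta)\bullet\hat K_{k,t}\big)$ is the orthogonal projection on $\mathcal A$ of $xx^*$, for some unit vector $x\in V$.
\end{proposition}

\begin{proof}
Let $m=\max(D-N,n)$. Choose an integer $m'\in[m,m+3C_0u]$ with $\dist(m',n\Z)\geq C_0u$. Replace $V$ by a uniformly random subspace of $V$ with codimension $m'$ in $\C^D$. This replaces $t$ by some $t'\in[t_0/2,1-1/k)$ with $t'\geq\min(t,1-1/k)-3C_0\eta$. By \eqref{eq:dil} it suffices to treat this subspace, and we keep the notations $V$ and $t$.

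Apply Theorem \ref{thm:edge} on a $(k/n)$-net of $\mathcal P\cap\mathcal A$. With high probability, $\mu_d(A_V)\leq h(A)+C'\eta$ for all $A\in\mathcal P\cap\mathcal A$. On the other hand, $\Tr(A\rho)\geq h(A)+Ct\eta$, which is larger when $C$ is large.

Let $\mathcal L=\{B\in\mathcal A:\Tr(B\rho)=0\}$, which has dimension $d-1$. Each nonzero $B\in\mathcal L$ is a positive multiple of $A-\Tr(A\rho)I$ for some $A\in\mathcal P\cap\mathcal A$. So $B_V$ has at least $d$ negative eigenvalues. Lemma \ref{lem:index} gives a unit vector $x$ with $xx^*\perp\mathcal L$. The projection of $xx^*$ on $\mathcal A$ is then proportional to $\rho$, and both have trace one.
\end{proof}

Taking $d=k^2$ proves Theorem \ref{thm:main} when $n\geq C_1C_2k^2\log(en/k)$. In the opposite case we have $\e_+\geq c\sqrt{(k/n)\log(en/k)}$, and the following result completes the proof.

\begin{proposition}\label{prop:correct}
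Let $u=C_1k\log(en/k)$ and $\e=\sqrt{u/n}$. With high probability, $(1-C\e)\bullet K_{k,t}\subset K_{n,k,t}$.
\end{proposition}

\begin{proof}
We may assume that $\e$ is small. Note that $k/n\leq\e^2$ and $\e_+\leq\e$. We identify points of $\Delta_k$ with diagonal matrices.

Write a $k\times n$ matrix as $(Z,x')$, where $Z$ is $k\times k$ and $x'$ is $k\times(n-k)$. Realize $V$ as the kernel of a standard Gaussian map $(Z,x')\mapsto G_1Z+G_2x'\in\C^{D-N}$. Then $V'=\ker G_2$ is uniformly distributed, of relative dimension $t'=t-O(k/n)$. The assertions of the first three steps hold with high probability.

\smallskip\noindent\textbf{Step I: representatives of small operator norm.}
Apply Proposition \ref{prop:upper} to $V'^\perp$. For each unit vector $x\in V'^\perp$ we get $(1-s)xx^*+sI/k\in\hat K_{k,1-t'}$, with $s=C\e$. Hence $\|x\|_1\geq\sqrt{kt'}-\sqrt{ks}\geq c\sqrt k$.

By duality, every coset $v+V'$ contains a matrix of operator norm at most $C\|v\|_2/\sqrt k$. Let $\Psi(v)$ minimize the strictly convex norm $\|\cdot\|_\infty+k^{-1/2}\|\cdot\|_2$ on this coset. Then $\Psi$ is continuous, and
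\begin{equation}\label{eq:kashin}
\Psi(v)\in v+V',\qquad\|\Psi(v)\|_2\leq\sqrt k\,\|\Psi(v)\|_\infty\leq C\|v\|_2.
\end{equation}

\smallskip\noindent\textbf{Step II: approximate solutions.}
Let $K'=(1-C\e)\bullet K_{k,t}$. Let $\Omega$ be the event that, for each $\lambda\in K'$, some matrix in $V'$ has squared row norms $\lambda_1,\dots,\lambda_k$. It has high probability, by \eqref{eq:dil} and Proposition \ref{prop:index} with $d=k$.

Fix $\lambda\in K'$ and, on $\Omega$, select such a matrix measurably. Rotate the $k$ rows of all matrices by independent Haar unitaries. This preserves $\Omega$ and the law of $V'$. It sends the selected matrix to $\lambda^{1/2}\Theta$, where the rows of $\Theta$ are independent uniform unit vectors. By (G2), $\Theta$ is within $C\e$ of its polar part in operator norm, except with probability $2e^{-u}$. So, outside a subset of $\Omega$ of probability $2e^{-u}$, there are a unit vector $v_\lambda\in V'$ and a matrix $\bar v_\lambda$ with
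\[
\bar v_\lambda\bar v_\lambda^*=\lambda,\qquad\|v_\lambda-\bar v_\lambda\|_2\leq C\e.
\]
By Lemma \ref{lem:net}, this holds simultaneously for all $\lambda$ in an $(\e/k)$-net $\mathcal N$ of $K'$ for the $\ell^\infty$ norm. We choose these matrices as functions of $G_2$. Let $\Pi_\lambda$ be the projection on the row space of $\bar v_\lambda$, acting on the right.

\smallskip\noindent\textbf{Step III: the first $k$ columns.}
Let $W=-G_2^*(G_2G_2^*)^{-1}G_1$. Then $(Z,WZ)\in V$ and $WZ\perp V'$ for all $Z$. Given $G_2$, the $k^2$ columns of $W$ are independent Gaussian vectors with a common covariance $\Gamma$. By (G1), $\|\Gamma\|_\infty\leq C/D$, so $\kappa=\Tr\Gamma\leq C$.

Apply (G2) to $W$, and to its composition with $x'\mapsto x'\Pi_\lambda$, a projection of rank at most $k^2$. For all $\|Z\|_2\leq1$ and $\lambda\in\mathcal N$ we get
\begin{equation}\label{eq:W}
\big|\|WZ\|_2^2-\kappa\|Z\|_2^2\big|\leq C\e,\qquad\|(WZ)\Pi_\lambda\|_2\leq C\e.
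\end{equation}

The range of $W$ is a uniformly distributed subspace of dimension $k^2$. On the unit sphere, the distance to $\{\omega:\|\omega\|_\infty\leq k^{-1/2}\}$ is $1$-Lipschitz, and its median is $O(\sqrt{k/n})$ by (G2). By L\'evy's inequality it exceeds $C\e$ with probability at most $e^{-2ku}$. Take a union bound over an $\e$-net of the unit sphere of the range, with at most $(3/\e)^{2k^2}\leq e^{ku}$ points. We find that, for every $\|Z\|_2\leq1$, there is $\omega$ with
\begin{equation}\label{eq:omega}
\|WZ-\omega\|_2\leq C\e,\qquad\omega\omega^*\leq\|WZ\|_2^2\,I/k.
\end{equation}

\smallskip\noindent\textbf{Step IV: a fixed point.}
We use two further constants, $C_3$ and then $C_4$, and take $\e$ small in terms of both. Below, $C$ depends on neither, and $C'$ may depend on $C_3$. Put
\[
\delta=C_4\e,\qquad z=\frac{\delta}{1+\kappa},\qquad a^2=\frac{1-\delta}{1+\e},\qquad\mathcal S=\{\sigma\geq0:\Tr\sigma\leq z+C_3\e\}.
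\]
Let $\rho\in(1-\delta)\bullet K'$. There is $\lambda\in\mathcal N$ with $\rho\geq(1-\delta)\lambda+(\delta-\e)I/k$.

For $\sigma\in\mathcal S$ put $Z=\sigma^{1/2}$ and $x_0=av_\lambda+WZ$. By \eqref{eq:W} and \eqref{eq:omega}, $x_0$ is within $C\e$ of $a\bar v_\lambda+\omega(I-\Pi_\lambda)$. The two terms of this sum have orthogonal row spaces. So the sum lies in the convex set
\[
\mathcal C=\{x:\ xx^*\leq a^2\lambda+(\kappa z+C'\e)I/k\}.
\]
Let $\pi$ be the nearest point projection on $\mathcal C$, and define
\[
x'=\pi(x_0)+\Psi(x_0-\pi(x_0)).
\]
Then $x'$ is continuous in $\sigma$. By \eqref{eq:kashin}, $x'\in x_0+V'$, so that $(Z,x')\in V$, and $\|x'-x_0\|_2\leq C\e$. The inequality $(P+Q)(P+Q)^*\leq(1+\e)PP^*+(1+1/\e)QQ^*$ and \eqref{eq:kashin} give
\[
x'x'^*\leq(1-\delta)\lambda+(\kappa z+C'\e)I/k.
\]
Since $\delta=\kappa z+z$, the right-hand side is at most $\rho$ when $C_4$ is large in terms of $C_3$.

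Also $\|x_0\|_2^2=a^2+\|WZ\|_2^2$, so \eqref{eq:W} gives $\Tr(\rho-x'x'^*)\leq\delta-\kappa\Tr\sigma+C\e$. Take $C_3$ equal to this constant $C$. Then
\[
\sigma\longmapsto\frac{\kappa\sigma+\rho-x'x'^*}{1+\kappa}
\]
maps $\mathcal S$ continuously to itself. At a fixed point we have $ZZ^*+x'x'^*=\rho$. So $x=(Z,x')\in V$ satisfies $xx^*=\rho$.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

We prove Theorem \ref{thm:opt}. In this section we write $\dim V=N+1$ and realize $V$ as the range of $X^+$ under $\P$. We use Section \ref{sec:edge} with $\tau=N/D=t-1/D$ in place of $t$.

\subsection{The planted column creates an outlier}

\begin{lemma}\label{lem:outlier}
Let $Y$ be critical, $q=1+\delta$, $s=R\delta^2$ and $\Lambda=R\delta^3$. Assume that $0<\delta y\leq c$ and $\Lambda\geq C$. Then the event
\[
\mathcal G=\{\nu_0\leq-s/2,\ \ L\leq L_0\},\qquad L_0=CN\delta e^{16\Lambda},
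\]
has $\P_q$-probability at least $0.9$.
\end{lemma}

\begin{proof}
Fix a small $\beta$. Apply \eqref{eq:local} with $\xi=-1$, and Lemma \ref{lem:S} to $\delta/2$ and $2\delta$. With probability at least $0.95$ we have $\nu_0\geq-2s$, $\mu_1(M)\geq-s/8$, and
\[
z_0:=g'(q-\beta\delta)\geq3s/4,\qquad S(s/4)\leq1,\qquad|S(4s)-1+2\delta|\leq\delta/10.
\]
By Lemma \ref{lem:mode} and interlacing, $q-\beta\delta\leq(\nu_0+z_0)^{-1}+S(z_0)\leq(\nu_0+z_0)^{-1}+1$. Thus $\nu_0+z_0\leq2/\delta=2s/\Lambda$, and $\nu_0\leq-s/2$.

Let $z=4s$. A convolution is bounded by the supremum of any of its factors, so $f_z\leq\nu_0+z$. By \eqref{eq:dens} and interlacing,
\[
w_H(q)\leq N!\,e^{qz}/\det(M+z).
\]
Now use \eqref{eq:dens} for $M$, with $N-1$ in place of $N$. The variable $\sum_iE_i/(\mu_i(M)+z)$ has mean $S(4s)$. Its variance is at most $(S(s/4)-S(4s))/(3s)\leq\delta^2/\Lambda$. So it lies in $[1-3\delta,1-\delta]$ with probability at least $1/2$. It follows that
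\[
w_H(q)\leq2N\int_{1-3\delta}^{1-\delta}e^{(q-p)z}w_M(p)\,dp\leq2Ne^{16\Lambda}\int_{1-3\delta}^{1-\delta}w_M(p)\,dp.
\]
On this interval $\E\,w_M(p)=e^{\gamma(p)}/p\leq2e^{\gamma(q)}$. Markov's inequality and \eqref{eq:L} finish the proof.
\end{proof}

\subsection{A family of critical matrices}

Any matrix $Y=(1-\tau)I+\sqrt{\tau(1-\tau)}\,Z$ with $\tr Z=0$ and $\tr Z^2=1$ is critical, provided it is positive. For $1\leq j<k$, let $Z_j$ be diagonal, equal to $\sqrt{(k-j)/j}$ on the first $j$ coordinates and to $-\sqrt{j/(k-j)}$ on the others.

We construct critical matrices $Y_U=yI_j\oplus UY_0U^*$, with $U$ Haar distributed in $\mathcal U(k-j)$ and possibly $j=0$. They will have the following properties, where $U'$ is an independent copy of $U$ and $\varrho=\tr(Y_U-Y_{U'})^2$:
\begin{equation}\label{eq:fam}
c\leq Y_0\leq2-c,\qquad R\asymp Dy,\qquad\P(\varrho\leq x)\leq(Cx)^r\quad(x>0).
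\end{equation}
The threshold $k_0$ between the two cases will be chosen later, in terms of $t_0$.

\smallskip\noindent\textbf{Large $k$.}
For $k\geq k_0$, fix a small $c_0=c_0(t_0)$, and let $j=\lceil c_0k^2/n\rceil$ and $k'=k-j$. Let $Q$ be a projection of rank $i=\lfloor k'/2\rfloor$ on the last $k'$ coordinates. Let $Z'$ be the positive multiple of $0\oplus(Q-\frac i{k'}I)$ with $\tr Z'^2=1$. Take $Z=\sqrt{1-c_0}\,Z_j+\sqrt{c_0}\,Z'$.

Since $j/k\leq c_0+1/k$, the spectrum of $Y_0$ is close to $1-\tau$. Moreover $y\geq2$ and $y\asymp\sqrt{k/j}$. This gives the first two properties.

For the third, let $Q,Q'$ now denote the two rotated projections, so that $\varrho\geq c\|(I-Q)Q'\|_2^2/k$. Realize $Q'$ as the range projection of a standard Gaussian $k'\times i$ matrix $G$. The norm $\|G\|_\infty$ is independent of $Q'$, and is at most $C\sqrt k$ with probability at least $1/2$. Hence
\[
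\P(\varrho\leq x)\leq2\,\P\big(\|(I-Q)G\|_2^2\leq Cxk^2\big)\leq2(Cxk^2)^r/r!,\qquad r=i(k'-i)\geq ck^2.
\]

\smallskip\noindent\textbf{Bounded $k$.}
For $k<k_0$ we take $j=0$. Let $i=\lceil k(1-\tau)\rceil-1\geq1$. The matrix $Y$ given by $Z_i$ is positive, because $i<k(1-\tau)$. Its norm is less than $2$, because $iy<\Tr Y\leq2i$. Perturb $Z_i$ so that its spectrum becomes simple. By compactness, finitely many matrices $Z$ serve all values of $\tau$. Their unitary orbits are compact manifolds of dimension $k^2-k$. So \eqref{eq:fam} holds with $r=(k^2-k)/2$.

\subsection{The second moment}

Let $\eta>0$ be small, and put $\delta=\eta/y$ and $q=1+\delta$. By \eqref{eq:fam},
\begin{equation}\label{eq:scales}
\Lambda\asymp\max(j,1)\,n\eta^3,\qquad s/D\asymp\eta^2/y.
\end{equation}
We assume that $\Lambda$ is large. In particular $\eta D\geq1$. A subscript $U$ refers to the matrix $Y_U$.

Write $(I+qB_U)^{-1}=I+F_U$. The eigenvalues of $F_U$ are those of $(Y_U-I)\otimes I_n$, each multiplied by $1+O(\eta)$, with the same eigenvectors. Therefore
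\begin{equation}\label{eq:FF}
\Tr(F_UF_{U'})=N-D\varrho/2+O(\eta D).
\end{equation}
We have $F_U=FI_J\oplus F_U^0$, where $J=jn$, $F$ is a positive scalar and $\|F_U^0\|_\infty\leq1-c$.

Let $\tilde\ell_U(x)$ equal $\ell_U(x)$ if the first $J$ coordinates of $x$ have squared norm at most $(1+\eta)J(1+F)$, and $0$ otherwise. For $j\geq1$ this condition fails with $\P_q$-probability at most $1/(J\eta^2)\leq0.1$. Put
\[
\tilde L_U=\int\tilde\ell_U(X^+a)\,da\leq L_U,\qquad T=\int\tilde L_U\mathbf 1_{\mathcal G_U}\,dU.
\]
The event $\mathcal G_U$ depends only on the eigenvalues of $H_U$. So Lemma \ref{lem:outlier} gives $\E\,T\geq0.8$.

\begin{lemma}\label{lem:pair}
If $\varrho\geq C\eta$, then $\E\,\tilde L_U\tilde L_{U'}\leq4/\varrho$.
\end{lemma}

\begin{proof}
Fix unit vectors $a,a'$ and let $\theta=|\langle a,a'\rangle|^2$. The expectation of $\tilde\ell_U(X^+a)\tilde\ell_{U'}(X^+a')$ factors over the two blocks. The second block is a Gaussian integral, equal to $\det(I-\theta F_U^0F_{U'}^0)^{-1}$.

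In the first block, bound the indicator by $\exp(\chi(1+\eta)J-\chi\|x\|^2/(1+F))$, where $\chi=\min(\theta F^2/2,F)$. The resulting Gaussian integral is
\[
e^{2\chi(1+\eta)J}\big((1+\chi)^2-\theta(F-\chi)^2\big)^{-J}\leq e^{\theta(1+\eta)JF^2},
\]
because the expression in brackets is at least $1$.

Expand the logarithm of the determinant in powers of $\theta$. For $p\geq2$,
\[
|\Tr(F_U^0F_{U'}^0)^p|\leq(1-c)^2N(1+C\eta)\leq N-1.
\]
Use \eqref{eq:FF} for the linear term. For $\varrho\geq C\eta$, the product of the two blocks is then at most $(1-\theta)^{-(N-1)}e^{-\theta D\varrho/4}$. For independent uniform $a$ and $a'$, the variable $\theta$ has density $N(1-\theta)^{N-1}$. Integrating gives the bound $4N/(D\varrho)$.
\end{proof}

For the pairs with $\varrho<C\eta$, we use $\tilde L_U\mathbf 1_{\mathcal G_U}\leq L_0$ and $\E\,\tilde L_{U'}\leq1$. If $k\geq3$, then $r\geq3$, so \eqref{eq:fam} gives $\E(1/\varrho)\leq C$. Therefore
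\begin{equation}\label{eq:second}
\E\,T^2\leq C+(C\eta)^r\cdot CD\eta\,e^{16\Lambda}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:opt}}

First let $k\geq k_0$. Put $l=\log(e+n/k^2)$ and $\eta^3=c_1k^2l/(jn)$. Since $k^2/(jn)\leq Ce^{-l}$, a small $c_1$ makes $\eta$ small and $C\eta\leq e^{-l/6}$. By \eqref{eq:scales}, $\Lambda\asymp c_1k^2l$. Also $D\leq k^3e^l$. So the last term of \eqref{eq:second} is at most
\[
Ck^3e^{l}\exp\big(-(c-Cc_1)k^2l\big).
\]
Choose $c_1$ small and then $k_0$ large. This term is then bounded, and $\Lambda$ is large. Moreover $\eta^2/y\asymp\eta^2\sqrt{j/k}\geq c\e_-$. Indeed, for $n\geq k^2$ we have $j=1$, while for $n\leq k^2$ we have $j\asymp k^2/n$ and $\eta\asymp1$.

Next let $k<k_0$, and put $\eta^3=c_2(\log n)/n$. Then $\Lambda\asymp c_2\log n$ and $\eta^2/y\geq c\e_-$. For $k\geq3$, the last term of \eqref{eq:second} is at most $Cn^{1+Cc_2}\eta^4$. This is bounded if $c_2$ is small.

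So for all $k\geq3$, the Cauchy--Schwarz inequality gives $\P(T>0)\geq c$. On this event some $\mathcal G_U$ occurs. For $k=2$ we use a single $U$. By \eqref{eq:L}, $\P(\mathcal G_U)\geq0.9/L_0\geq2n^{-9/10}$ for small $c_2$ and large $n$.

Suppose that $\mathcal G_U$ occurs and that $\|X^+\|_\infty^2\leq CD$. The latter fails with probability at most $Ce^{-cD}$. Then $V$ contains a unit vector $x$ with
\[
\Tr\big((Y_U^{-1}-I)xx^*\big)\leq-cs/D.
\]
By \eqref{eq:CS}, $\Tr((Y_U^{-1}-I)\rho)\geq-C/D$ for all $\rho\in\hat K_{k,t}$. Now $s\geq\Lambda$ is large and $\|Y_U^{-1}-I\|_\infty\leq C$. Hence $\|xx^*-\rho\|_1\geq cs/D\geq c\e_-$ for all $\rho\in\hat K_{k,t}$. Taking $\rho$ diagonal in an eigenbasis of $xx^*$ proves the theorem. \qed

\end{document}
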